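\documentclass[12pt, leqno]{amsart}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\gX}{\mathfrak X}
\newcommand{\gG}{\mathfrak G}
\newcommand{\gE}{\mathfrak E}
\newcommand{\gF}{\mathfrak F}
\newcommand{\gT}{\mathfrak T}
\newcommand{\gp}{\mathfrak p}
\newcommand{\cO}{\mathcal O}
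\newcommand{\cP}{\mathcal P}
\newcommand{\wR}{\widehat R}

\title[Tate--Shafarevich sets of tame groups]{Tate--Shafarevich sets of tame reductive groups over semiglobal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the obstruction to the local-global principle for torsors under a tamely ramified reductive group over a semiglobal field, in any residue characteristic. It is the obstruction attached to one explicit model and any one patch on it. For these groups this answers a question of Gille and Parimala. The obstruction comes from $R$-equivalence at the nodes of the closed fiber. It vanishes if that fiber is irreducible, and it is finite if the residue field is a number field.
\end{abstract}

\maketitle

\section{Introduction}

Harbater, Hartmann and Krashen \cite{HHK1,HHK2} showed that the local-global principle for torsors over a semiglobal field can be studied by patching. Our subject is how much patching is needed.

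Let $B$ be a complete discrete valuation ring with uniformizer $t$, fraction field $K$ and residue field $k$ of characteristic exponent $p$. Let $F$ be the function field of a smooth projective geometrically integral $K$-curve. A \emph{model} is a regular connected flat projective $B$-curve $\gX$ with function field $F$, and $Y$ denotes its reduced closed fiber. A \emph{patch} is a finite set $\cP$ of closed points which contains the singular points of $Y$ and meets each component. We have the usual overfields $F_P$ for $P\in Y$, and $F_U$ for the components $U$ of $Y\setminus\cP$ (see \S\ref{setting}).

Let $G$ be a connected reductive $F$-group. There is a chain of subsets of $H^1(F,G)$
\begin{equation}\label{chain}
\Sha_{\cP}\subseteq \Sha_{\gX}\subseteq \Sha_{patch}\subseteq \Sha_{div}\subseteq \Sha^{(1)}_{\gX}.
\end{equation}
The first consists of the classes which die over the $F_U$ and over the $F_P$ with $P\in\cP$. The second consists of those which die over all $F_P$ with $P\in Y$, and the third is the union of the $\Sha_\gX$ over all models. The set $\Sha_{div}$ is defined by the completions $F_v$ at all divisorial valuations, that is, at the codimension one points of all models. The last set uses only the codimension one points of $\gX$. The third inclusion is \cite[Prop.~8.2]{HHK2}.

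The set of arithmetic interest is $\Sha_{div}$, whereas patching computes $\Sha_\cP$. Gille and Parimala \cite[Thm.~4.4]{GP2} proved that $\Sha_{patch}=\Sha_{div}$ if $p$ is prime to the order of the Weyl group and $G$ becomes an inner form over a Galois extension of degree prime to $p$. Their model depends on the torsor, and they ask whether a single model and a single patch suffice.

We call $G$ \emph{tame} if $G_{F_v}$ is split by a tamely ramified extension for every divisorial $v$. A model $\gX$ is \emph{adapted} to $G$ if it carries a strict normal crossing divisor $D\supseteq Y$ such that, for each codimension one point $v$ of $\gX$:

\smallskip

(i) if $v\notin D$, then $G_{F_v}$ has a reductive model over the ring of integers;

(ii) if $v\in D$, then $G_{F_v}$ is split by a tamely ramified extension.

\smallskip

\noindent A tame group has adapted models, by embedded resolution of the union of the closed fiber and the locus of bad reduction. The groups of \cite[Thm.~4.4]{GP2} are tame, and so are many others (Remarks~\ref{rem}).

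\begin{theorem}\label{intro}
Let $G$ be a reductive $F$-group, let $\gX$ be a model adapted to $G$ and let $\cP$ be any patch on $\gX$.

\smallskip
\noindent (1) The five sets in \eqref{chain} are equal.

\smallskip
\noindent (2) With $\gp$ running over the branches of $Y$ at $\cP$, there is a bijection
$$
\Sha_{div}(F,G)\ \cong\ \prod_U G(F_U)/R\ \Big\backslash\ \prod_{\gp}G(F_\gp)/R\ \Big/\ \prod_{P\in\cP}G(F_P)/R .
$$

\noindent (3) Choose one branch $\gp(P)$ at each node $P$ of $Y$. Then $\Sha_{div}(F,G)$ is a quotient of $\prod_{P}G(F_{\gp(P)})/R$. In particular the local-global principle holds if $Y$ is irreducible.

\smallskip
\noindent (4) If $k$ is finite, algebraically closed, $\ell$-adic or a number field, then $\Sha_{div}(F,G)$ is finite.
\end{theorem}

The closest earlier result is due to Suresh \cite[Thm.~1.4]{Su}, who obtained (2) for simply connected groups of type $A_n$ in good characteristic. He also isolated the two local properties which are needed, injectivity and factorization \cite[\S 3]{Su}, and we follow this plan. For groups defined over $B$, the comparison of Tate--Shafarevich sets and the link with $R$-equivalence are in \cite{CTPS,C1,C2}. For reductive group schemes over smooth models, see also \cite{BS}.

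Our main step is a statement on two-dimensional local rings which contains both local properties (Theorem~\ref{local}). It refines, in dimension two, Gille's injectivity theorem for loop torsors \cite{G3}. We do not reduce torsors to finite subgroups, which is the source of the condition on $p$ in \cite{GP2}. Instead we extend $G$ over a Kummer cover, whose degree may be divisible by $p$, and modify torsors by cocharacters. The tools are an equivariant Cartan decomposition (\S\ref{sec_eq}) and a congruence theorem (\S\ref{sec_root}). Parts (1)--(3) are proved in \S\ref{sec_patch} and part (4) in \S\ref{sec_fin}.

We do not settle the case of wildly ramified groups. For them we prove the formula of (2) with $\Sha_\cP$ in place of $\Sha_{div}$ (Proposition~\ref{Rinv}), and the equality $\Sha_\gX=\Sha_{div}$ when $G$ is defined over $K$ and $\gX$ is strictly semistable (Theorem~\ref{wild}).

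\section{Equivariant torsors}\label{sec_eq}

Let $\Delta$ be a diagonalizable group scheme acting on a ring $S$; this is a grading of $S$ by the characters of $\Delta$. An $S$-scheme, group scheme or right torsor is \emph{equivariant} if it carries a compatible action of $\Delta$. We write $z\mapsto\delta(z)$ for the action on sections and $Z(S)^\Delta$ for the set of invariant sections. As $\Delta$ need not be smooth, identities involving $\delta\in\Delta$ are meant functorially. If $S$ is a $\Delta$-torsor over its degree zero part $S_0$, descent identifies equivariant affine $S$-schemes with affine $S_0$-schemes.

\begin{lemma}\label{hensel}
Let $I\subset S$ be a proper homogeneous ideal such that $S_\chi=\varprojlim (S/I^j)_\chi$ in each degree $\chi$. Let $Z$ be a smooth separated equivariant $S$-scheme. Assume that $Z$ is affine, or that $\Delta$ is finite and $S$ is local. Then $Z(S)^\Delta\to Z(S/I)^\Delta$ is onto.
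\end{lemma}

\begin{proof}
The lifts to $S/I^{j+1}$ of an invariant section over $S/I^j$ form a torsor under a $\Delta$-module. The first Hochschild cohomology group of this module is zero, so there is an invariant lift. We get a compatible system of invariant sections. If $Z$ is affine, these are graded homomorphisms $\cO(Z)\to S/I^j$, and we pass to the limit degree by degree. In the other case $S$ is $I$-adically complete and all the sections factor through one affine open subset. Their limit is invariant because $\cO(\Delta)\otimes S$ is $I$-adically separated.
\end{proof}

We shall often apply this to $\uHom(\gT,\gG)$, for $\gT$ a torus and $\gG$ reductive, and to the transporter between two homomorphisms $\gT\to\gG$. These schemes are smooth and separated \cite[XI.4.2, XI.5.2]{SGA3}.

\begin{lemma}\label{purity}
Assume that $S$ is a regular noetherian domain of dimension $2$. Let $\Omega\subset\Spec S$ be a $\Delta$-stable open subset whose complement is a point of codimension $2$. Then equivariant reductive groups over $\Omega$, and equivariant torsors under them, extend equivariantly to $S$.
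\end{lemma}

\begin{proof}
Torsors under a reductive $S$-group extend by \cite[Thm.~6.13]{CS2}. The quasi-split inner form of a reductive $\Omega$-group is given by a finite \'etale cover of $\Omega$, which extends by purity of the branch locus. The group itself is the twist of this form by a torsor under the adjoint group, so it extends too. Finally, a flat affine $S$-scheme has the same ring of functions as its restriction to $\Omega$. Hence the gradings extend.
\end{proof}

\subsection*{Modifications}
Let $\gG$ be an equivariant reductive $S$-group and $\gE$ an equivariant $\gG$-torsor. Let $\lambda:\GG_m\to\gG$ be an invariant cocharacter, and let $\xi\in S$ be homogeneous of degree $\chi$. The formulas
$$
\delta*e=\delta(e)\,\lambda(\chi(\delta)),\qquad \delta*g=\lambda(\chi(\delta))^{-1}\,\delta(g)\,\lambda(\chi(\delta))
$$
define new actions on $\gE$ and $\gG$. We call the resulting equivariant pair $(\gG^\lambda,\gE^\lambda)$ the \emph{modification by $\lambda(\xi)$}. The maps $e\mapsto e\lambda(\xi)$ and $g\mapsto\lambda(\xi)^{-1}g\lambda(\xi)$ give an equivariant isomorphism
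\begin{equation}\label{modif}
(\gG^\lambda,\gE^\lambda)\cong(\gG,\gE)\quad\text{over } S[1/\xi].
\end{equation}

\medskip

In the rest of this section $\cO'$ is a complete discrete valuation ring with fraction field $L'$ and residue field $\kappa$, acted on by a finite diagonalizable group $\mu$. We assume that there is a homogeneous uniformizer $\varpi$, of degree $\chi$, and that $\mu$ acts trivially on $\kappa$. Let $\gG$ be an equivariant reductive $\cO'$-group. The next proof is an equivariant version of an argument of Alper, Halpern-Leistner and Heinloth \cite{AHH}.

\begin{proposition}\label{cartan}
Let $\gE$ be an equivariant $\gG$-torsor. Each $s\in\gE(L')^\mu$ can be written $s=e\,\lambda(\varpi)$, where $e\in\gE(\cO')$ and $\lambda$ is an invariant cocharacter of $\gG$.
\end{proposition}

\begin{proof}
Put $S=\cO'[a,b]/(ab-\varpi)$ and $\Delta=\mu\times\GG_m$, with $a$ of degree $(0,1)$ and $b$ of degree $(\chi,-1)$. The ring $S$ is regular of dimension $2$, and the ideal $(a,b)$ satisfies the hypothesis of Lemma~\ref{hensel}. Take the trivial torsor on $\{a\neq0\}$ and the pullback of $\gE$ on $\{b\neq 0\}$, and glue them by $g\mapsto sg$. By Lemma~\ref{purity} the result extends to a $\Delta$-equivariant $\gG$-torsor $\gF$ over $S$. Let $\gF_0$ be its fiber at $a=b=0$.

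Apply Lemma~\ref{hensel} over $S/(b)=\kappa[a]$ to the scheme of isomorphisms from $\gF_0\times_\kappa\kappa[a]$ to $\gF_{\kappa[a]}$. The identity at $a=0$ extends to an equivariant isomorphism. Evaluating at $a=1$, we find a point $f_0\in\gF_0(\kappa)^\mu$. The relation $\tau(f_0)=f_0\,\nu_0(\tau)$, for $\tau\in\GG_m$, defines a $\mu$-invariant cocharacter $\nu_0$ of $\gG_\kappa$. Lift it to an invariant cocharacter $\nu$ of $\gG$.

We now let $\tau\in\GG_m$ act on $\gF$ by $f\mapsto\tau(f)\nu(\tau)^{-1}$ and apply Lemma~\ref{hensel} again. This lifts $f_0$ to a section $f\in\gF(S)^\mu$ such that $\tau(f)=f\nu(\tau)$. On $\{a\ne0\}=\Spec\cO'[a^{\pm1}]$ we then have $f=g_0\nu(a)$ with $g_0\in\gG(\cO')^\mu$. On $\{b\neq0\}$ we have $f=e_0\nu(b)^{-1}$ with $e_0\in\gE(\cO')$. The gluing relation gives $sg_0=e_0\nu(\varpi)^{-1}$. We take $e=e_0g_0^{-1}$ and $\lambda=g_0\nu^{-1}g_0^{-1}$.
\end{proof}

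\begin{lemma}\label{cochar}
An invariant cocharacter $\lambda$ of $\gG_{L'}$ is conjugate under $\gG(L')^\mu$ to an invariant cocharacter of $\gG$.
\end{lemma}

\begin{proof}
By properness, the parabolic subgroup attached to $\lambda$ extends to a parabolic subgroup $\mathfrak P\subset\gG$, with unipotent radical $\mathfrak U$. The cocharacter of the central torus of $\mathfrak P/\mathfrak U$ induced by $\lambda$ extends to a cocharacter $\lambda_0$ over $\cO'$. Both extensions are invariant, since this can be checked over $L'$.

The Levi subgroups of $\mathfrak P$ form an equivariant $\mathfrak U$-torsor, and $\mathfrak U$ has a stable filtration whose quotients are equivariant vector bundles \cite[XXVI.1.9, XXVI.2.1]{SGA3}. Since $\mu$ is diagonalizable, there is an invariant Levi subgroup. Let $\lambda_1$ be the lift of $\lambda_0$ to it. Over $L'$, a unique element of $\mathfrak U(L')$ conjugates this Levi subgroup to the centralizer of $\lambda$. That element is invariant by uniqueness, and it conjugates $\lambda_1$ to $\lambda$.
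\end{proof}

\section{Root models and a congruence theorem}\label{sec_root}

Let $\cO$ be a complete discrete valuation ring with uniformizer $\pi$, fraction field $L$ and residue field $\kappa$. For $n\geq1$ we put $\cO'=\cO[\varpi]/(\varpi^n-\pi)$, with its action of $\mu=\mu_n$. Its fraction field $L'$ is a $\mu$-torsor over $L$. A \emph{root model} of level $n$ of a reductive $L$-group $G$ is an equivariant reductive $\cO'$-group $\gG$ whose generic fiber descends to $G$. Thus $G(L)=\gG(L')^\mu$. By pullback, the level can be replaced by any multiple.

The following construction is familiar from the theory of parahoric group schemes \cite{PR}; see also \cite{BIS}. We give the proof because $n$ need not be invertible in $\kappa$.

\begin{proposition}\label{root}
If $G$ is split by a tamely ramified extension of $L$, then $G$ has a root model.
\end{proposition}

\begin{proof}
The group is split by a Galois extension $L_1=L_0(\pi^{1/e})$, with $L_0/L$ unramified and $e$ invertible in $\kappa$. The group $\Gal(L_1/L)$ has a fixed point in the building of $G_{ad}$ over $L_1$ \cite{BT}, so it fixes the barycenter $z$ of a facet. In the apartment of a split maximal torus $T$ of $G_{ad,L_1}$ we write $z=o+\lambda/m$, with $o$ hyperspecial and $\lambda$ a cocharacter of $T$; here $\pi^{1/e}$ has valuation $1$.

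Put $n=em=n'q$, where $q$ is a power of the characteristic exponent of $\kappa$ and $n'$ is invertible in $\kappa$. Then $q$ divides $m$. Enlarge $L_0$ so that it contains the $n'$-th roots of unity, and put $L_2=L_0\otimes_LL'$. Over $L_2$ the point $z$ is the translate of $o$ by $\lambda(\varpi)^{\pm1}$. It is therefore hyperspecial and defines a reductive model of $G_{L_2}$, with coordinate ring $C\subset L_2[G]$.

The group $\mu_{n'}(L_0)\rtimes\Gal(L_0/L)$ acts on $L_2$ and fixes $z$, so it preserves $C$. Moreover $C$ is spanned by products $\varpi^jf$, where $f\in L_1[G]$ is a weight vector for the conjugation action of $T$. Hence $C$ is stable under $\mu_m$, and so under $\mu_q$. It is thus stable under $\mu_n$, and Galois descent along $L_0/L$ gives the root model.
\end{proof}

We write $RG(L)$ for the normal subgroup of $R$-trivial elements. It consists of the values $h(1)$ of the \emph{paths} $h$, that is, of the rational maps $\mathbb A^1\dashrightarrow G$ defined at $0$ and $1$ with $h(0)=1$. Let $R_{tor}G(L)\subseteq RG(L)$ be the subgroup generated by the images of $Q(L)$, for all homomorphisms $Q\to G$ from quasi-trivial $L$-tori. It is normal in $G(L)$. The next lemma uses standard approximation arguments, which go back to Kneser and Harder.

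\begin{lemma}\label{approx}
Let $G$ be a reductive group over an infinite field $M$.

\smallskip
\noindent (1) There is a rational map $\phi:\mathbb A^r_M\dashrightarrow G$, \'etale at $0$, with $\phi(0)=1$.

\smallskip
\noindent (2) If $M$ is a dense subfield of $L$, the closure of $G(M)$ in $G(L)$ is open and contains $R_{tor}G(L)$.
\end{lemma}

\begin{proof}
(1) The variety of maximal tori is rational \cite[XIV.6.1]{SGA3}, and $G$ is birational to the universal torus over it. Any torus is the image of a quasi-trivial torus by a smooth homomorphism. So there is a separable dominant rational map from an affine space to $G$. We translate the source and the target, and restrict to a linear subspace.

(2) The closure is an open subgroup by (1). The image of $Q\to G_L$ lies in a maximal $L$-torus $T$. The variety of maximal tori satisfies weak approximation, and the orbit map of $G(L)$ through $T$ is open. Hence an element of the closure conjugates $T$ to a torus $T_1$ defined over $M$. Let $Q_1\to T_1$ be a flasque resolution over $M$. Then $RT_1(L)$ is the image of $Q_1(L)$ \cite[Thm.~2]{CS1}, and $Q_1(M)$ is dense in $Q_1(L)$.
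\end{proof}

Recall that the fixed scheme of a diagonalizable group acting on a reductive group is smooth, with reductive identity component \cite[A.8.10, A.8.12]{CGP}.

\begin{lemma}\label{regular}
Let $\mu_n$ act on a reductive $\kappa$-group $M$, and let $S$ be a maximal torus of $M^{\mu_n}$. Then the centralizer of $S$ in $M$ is a maximal torus.
\end{lemma}

\begin{proof}
We may assume $\kappa$ algebraically closed. Suppose that the derived group $N$ of the centralizer is not trivial. It is enough to find a nontrivial torus in $N^{\mu_n}$, as this contradicts the maximality of $S$.

Write $\mu_n=\mu_{n'}\times\mu_q$ with $\mu_{n'}$ \'etale and $\mu_q$ connected. An automorphism of a nonsolvable connected group has infinitely many fixed points \cite[10.12]{St}. So $N_1=(N^{\mu_{n'}})^0$ is a nontrivial reductive group, on which $\mu_q$ acts through a connected subgroup $\nu\subset N_{1,ad}$. If $\nu=1$ we are done. Otherwise the centralizer of $\nu$ in $N_{1,ad}$ is smooth and contains $\nu$. Its reductive identity component is then nontrivial and contains a nontrivial torus. The preimage of this torus in $N_1$ is a $\mu_q$-stable group of multiplicative type. The connected group $\mu_q$ acts trivially on it.
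\end{proof}

The following is an analogue of Platonov's congruence theorem for division algebras \cite{Pl}.

\begin{theorem}\label{congr}
Assume that $\kappa$ is infinite and let $\gG$ be a root model of $G$. Then the kernel of $\gG(\cO')^\mu\to\gG(\kappa)$ is contained in $R_{tor}G(L)$.
\end{theorem}

\begin{proof}
Let $c$ be in the kernel. Suppose first that $\gG$ is a torus. Its cocharacter scheme is generated by a $\mu$-stable open and closed subscheme $Z$ which is finite \'etale over $\cO'$. We obtain a smooth equivariant homomorphism $R_{Z/\cO'}(\GG_m)\to\gG$. By Lemma~\ref{hensel}, $c$ has an invariant preimage. The generic fiber of the source descends to a quasi-trivial $L$-torus, so $c\in R_{tor}G(L)$.

In general, choose a quasi-trivial $\kappa$-torus mapping onto a maximal torus of $\gG_\kappa^\mu$, and lift it to a quasi-trivial $\cO$-torus $Q$. By Lemma~\ref{hensel} the map lifts to an equivariant homomorphism $\rho:Q_{\cO'}\to\gG$. By Lemma~\ref{regular} the centralizer $\gT$ of $\rho$ is a $\mu$-stable maximal torus, and no root of $\gT_\kappa$ is trivial on $Q_\kappa$. Since $Q(\kappa)$ is Zariski dense, there is $s\in\rho(Q(\cO))$ at whose reduction no root takes the value $1$.

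The equivariant morphism
$$
\gG\times\gT\to\gG,\qquad (g,\tau)\mapsto g\,s\tau\,g^{-1}
$$
is then smooth at the point $(1,1)$ of the closed fiber. We apply Lemma~\ref{hensel} to the smooth locus of its fiber over $sc$. This gives invariant elements $g$ and $\tau$, congruent to $1$, with $sc=gs\tau g^{-1}$. Now $s\in R_{tor}G(L)$ by construction, and $\tau\in R_{tor}G(L)$ by the first case. Since this subgroup is normal, it contains $c$.
\end{proof}

\section{Torsors over two-dimensional local rings}

Let $A$ be a complete regular local ring of dimension $2$ with parameters $x,y$, and put $A_D=A[1/xy]$. Let $L$ be the completion of $\Frac A$ at $(x)$ and let $\cO$ be its ring of integers. The group $\mu=\mu_n\times\mu_n$ acts on the complete regular local ring
$$
A'=A[x',y']/(x'^n-x,\ y'^n-y).
$$
Let $\gG$ be an equivariant reductive $A'$-group and let $\gE$ be an equivariant $\gG$-torsor. Away from $xy=0$ they descend to an $A_D$-group $G$ and a $G$-torsor $E$.

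\begin{theorem}\label{local}
We have $E(L)=E(A_D)\cdot R_{tor}G(L)$. In particular:

\smallskip
\noindent (1) if $E(L)\neq\emptyset$, then $E$ is trivial;

\smallskip
\noindent (2) $G(L)=R_{tor}G(L)\cdot G(A_D)$, and $G(\Frac A)$ is dense in $G(L)$.
\end{theorem}

\begin{proof}
Let $\cO''=\cO\otimes_AA'$ be the completion of $A'$ at $(x')$. It is a torsor over $\cO[x']$ under the second factor of $\mu$. Hence $\gG_{\cO''}$ descends to a root model of $G_L$, and Proposition~\ref{cartan} and Theorem~\ref{congr} apply to $\mu$-invariant objects over $\cO''$. Note that the residue field of $\cO$ is infinite. The residue field of $\cO''$ is the fraction field of $\overline A=A'/(x')$. This is a complete discrete valuation ring with uniformizer $y'$, to which Proposition~\ref{cartan} and Lemma~\ref{cochar} apply directly. A bar denotes reduction modulo $x'$. Let $s\in E(L)$.

\smallskip
\noindent\emph{First case: $s\in\gE(\cO'')^\mu$.} Proposition~\ref{cartan} gives $\bar s=\bar e\,\bar\lambda(y')$, with $\bar e\in\gE(\overline A)$ and $\bar\lambda$ an invariant cocharacter over $\overline A$. Lift $\bar\lambda$ to an invariant cocharacter $\lambda$ over $A'$. By \eqref{modif}, the modification by $\lambda(y')$ does not change the pair $(G,E)$. It replaces $s$ by $s\lambda(y')^{-1}$, which is still integral because $y'$ is a unit of $\cO''$. So we may assume that $\bar s\in\gE(\overline A)^\mu$.

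By Lemma~\ref{hensel}, $\bar s$ lifts to some $e\in\gE(A')^\mu\subseteq E(A_D)$. Then $s=ec$ with $c\in\gG(\cO'')^\mu$ and $\bar c=1$. Theorem~\ref{congr} shows that $c\in R_{tor}G(L)$.

\smallskip
\noindent\emph{General case.} Proposition~\ref{cartan} gives $s=e\,\lambda(x')$, with $e\in\gE(\cO'')$ and $\lambda$ an invariant cocharacter over $\cO''$. By Lemma~\ref{cochar}, an invariant element conjugates $\bar\lambda$ to an invariant cocharacter over $\overline A$. Lift the latter to an invariant cocharacter $\lambda_1$ over $A'$. Lemma~\ref{hensel}, applied to the transporter, provides $h\in\gG(\cO'')^\mu$ with $\lambda=h\lambda_1h^{-1}$. Thus
$$
sh=(eh)\,\lambda_1(x').
$$
This says that $sh$ is an integral point of the modification of $\gE$ by $\lambda_1(x')$. The first case gives $sh\in E(A_D)R_{tor}G(L)$. Applied to the trivial torsor, it also gives $h\in G(A_D)R_{tor}G(L)$. Hence $s\in E(A_D)R_{tor}G(L)$.

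\smallskip
Assertion (1) follows. For (2) we take $\gE=\gG$ and use Lemma~\ref{approx}.(2).
\end{proof}

\section{Patching and $R$-equivalence}\label{sec_patch}

\subsection{Setting}\label{setting}
Let $\gX$ be a model for which $Y$ has strict normal crossings, and let $\cP$ be a patch. For $P\in Y$ we denote by $R_P$ the local ring, by $\wR_P$ its completion and by $F_P$ the fraction field of $\wR_P$. For a component $U$ of $Y\setminus\cP$, the ring $\wR_U$ is the $t$-adic completion of $\bigcap_{P\in U}R_P$, and $F_U=\Frac\wR_U$. A branch at $P\in\cP$ is a height one prime $\gp$ of $\wR_P$ containing $t$. The completion of $\wR_P$ at $\gp$ is $\wR_\gp$, with fraction field $F_\gp$. This field contains $F_P$, and also $F_U$ for the component $U$ on whose closure $\gp$ lies.

Let $G$ be a reductive $F$-group. For $g=(g_\gp)\in\prod G(F_\gp)$ there is a $G$-torsor, unique up to isomorphism, with points $e_U$ over $F_U$ and $e_P$ over $F_P$ such that $e_P=e_Ug_\gp$. We denote its class by $[g]$. By \cite[Cor.~3.6]{HHK2} this gives a bijection
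\begin{equation}\label{double}
\prod_UG(F_U)\ \Big\backslash\ \prod_\gp G(F_\gp)\ \Big/\ \prod_PG(F_P)\ \xrightarrow{\ \sim\ }\ \Sha_\cP(F,G).
\end{equation}

The next lemma uses the method of \cite[Thm.~2.5]{HHK1} and \cite[Prop.~3.7]{GP1}.

\begin{lemma}\label{open}
Let $\phi:\mathbb A^r_F\dashrightarrow G$ be as in Lemma~\ref{approx} and let $m$ be large enough. Each $g\in\prod G(F_\gp)$ close enough to $1$ has a factorization $g_\gp=\phi(z_U)\phi(z_P)$, with $z_U\in(t^m\wR_U)^r$ and $z_P\in F_P^r$. In particular $[g]=1$.
\end{lemma}

\begin{proof}
Put $W=\prod\wR_U$ and $\Lambda=\prod\wR_\gp$. The cokernel of $W\oplus\prod\wR_P\to\Lambda/t\Lambda$ is $H^1(\gX_k,\cO_{\gX_k})$, which has finite dimension. So there are elements $a_P\in\wR_P$, units at the branches, such that $V=\prod a_P^{-1}\wR_P$ satisfies $\Lambda=W+V+t\Lambda$. Both $W$ and $V$ are $t$-adically complete.

Over $F_\gp$ the map $\phi$ is an analytic chart at $1$. In this chart the group law is a convergent series $f(z,z')=z+z'+\cdots$. If $m$ is large, then
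$$
f(z+w,z'+w')\equiv f(z,z')+w+w'\pmod{t^{j+1}}
$$
for $z,z'\in t^m\Lambda^r$, $w,w'\in t^j\Lambda^r$ and $j\geq m$. By successive approximation, $f$ maps $t^mW^r\times t^mV^r$ onto $t^m\Lambda^r$.
\end{proof}

The following needs no tameness. It is \cite[Thm.~4.1]{Su} when $G$ is simply connected and strictly isotropic. The idea of substituting a function into a path was used for constant groups in \cite{C2}.

\begin{proposition}\label{Rinv}
For any reductive $F$-group $G$, the class $[g]$ depends only on the image of $g$ in $\prod G(F_\gp)/R$.
\end{proposition}

\begin{proof}
We may change one coordinate at a time. Let $g$ and $g'$ differ at a single branch, by an $R$-trivial element. Let $(E,e_U,e_P)$ be attached to $g$, and put $G'=\Aut_G(E)$. Define $\gamma\in\prod G'(F_\gp)$ by $\gamma_\gp(e_Ug_\gp)=e_Ug'_\gp$. It is $R$-trivial at one branch and equal to $1$ at the others. If $[\gamma]=1$, we can write $\gamma_\gp=\gamma_U\gamma_P$. Then $\gamma_Pe_P=(\gamma_U^{-1}e_U)g'_\gp$, so that $[g']=[g]$.

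Replacing $G$ by $G'$, we must therefore show that $[g]=1$ when $g_\gp=h(1)$ for a path $h$ at one branch $\gp$, and $g$ is $1$ elsewhere. The same twisting argument and Lemma~\ref{open} show that $g\mapsto[g]$ is locally constant.

Let $P$ be the center of $\gp$ and let $F^h\subset F_\gp$ be the henselization of $F_P$ at $\gp$. Paths given by quotients of polynomials of bounded degree are parametrized by an $F$-scheme of finite type. By Greenberg's theorem \cite{Gr}, its $F^h$-points are dense in its $F_\gp$-points. We may thus assume that $h$ is defined over $F^h$.

Choose parameters $x,y$ at $P$ with $\gp=(x)$. Blow up $P_0=P$ and then successively the points $P_1,P_2,\dots$ over $P$ on the strict transform of the branch. The point $P_j$ has parameters $x/y^j$ and $y$, and the completion of $F_{P_j}$ at $(x/y^j)$ is still $F_\gp$. Any nonzero element of $F_P$ is the product of a Laurent monomial in $x,y$ by a unit of $\wR_{P_j}$, for $j$ large. So the henselian local ring $\bigcup_j\wR_{P_j}$ dominates the rank two valuation ring of $F_P$ defined by $(\gp,P)$. It therefore contains the henselization of that ring. It follows that $F^h\subseteq\bigcup_jF_{P_j}$, and $h$ is defined over $F_{P_j}$ for some $j\geq1$.

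On the $j$-th blow-up, consider the patch formed by $\cP\setminus\{P\}$ and the nodes over $P$. The new fields attached to points and open sets over $P$ all contain $F_P$. Hence our torsor is again given by $h(1)$ at the branch $\gp$ of $P_j$, and by $1$ at all other branches. Let $\gp'$ be the second branch at $P_j$. By weak approximation there is $u\in F_{P_j}$ close to $1$ in $F_\gp$ and close to $0$ in $F_{\gp'}$. Multiplication by $h(u)^{-1}\in G(F_{P_j})$ makes the patching datum as close to $1$ as we wish. Lemma~\ref{open} shows that the torsor is trivial.
\end{proof}

\subsection{Adapted models}

\begin{proposition}\label{key}
Let $\gX$ be adapted to $G$, let $P$ be a closed point of $Y$ and let $\gp$ be a branch at $P$.

\smallskip
\noindent (1) If $[E]\in\Sha^{(1)}_\gX(F,G)$, then $E(F_P)\neq\emptyset$.

\smallskip
\noindent (2) We have $G(F_\gp)=RG(F_\gp)\cdot G(F_P)$.
\end{proposition}

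\begin{proof}
Choose parameters $x,y$ of $R=R_P$ such that $\gp=(x)$ and $D\subseteq\{xy=0\}$ near $P$. The pair $(G,E)$ spreads out over $R[1/f]$ for some nonzero $f\in xyR$. At the primes $(x)$ and $(y)$, the group $G_{F_v}$ has root models of a common level $n$, by Proposition~\ref{root} or by good reduction. At the other primes $v$ dividing $f$ it has a reductive model over the ring of integers $\cO_v$.

Put $R'=R[x',y']/(x'^n-x,\,y'^n-y)$. For each $v$ dividing $f$ we get by pullback a $\mu_n^2$-equivariant reductive model over $\cO_v\otimes_RR'$. Since $E(F_v)\neq\emptyset$, the trivial torsor under this model is a model of $E_{F_v}$. Formal gluing of the graded coordinate rings extends $(G,E)$ to an equivariant pair on the punctured spectrum of $R'$. By Lemma~\ref{purity} it extends to $R'$.

We complete and apply Theorem~\ref{local} with $A=\wR_P$ and $L=F_\gp$. The field $F_\gp$ contains the completion of $F$ at $(x)$, so $E(F_\gp)\neq\emptyset$. This proves (1), and (2) is Theorem~\ref{local}.(2).
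\end{proof}

\begin{theorem}\label{main}
Assertions (1), (2) and (3) of Theorem~\ref{intro} hold.
\end{theorem}

\begin{proof}
(1) Let $[E]\in\Sha^{(1)}_\gX(F,G)$. It is trivial at the generic points of $Y$ by definition, and at the closed points by Proposition~\ref{key}.(1). Thus $[E]\in\Sha_\gX(F,G)$. This set is the union of the $\Sha_{\cP'}(F,G)$ over the patches $\cP'\supseteq\cP$ \cite[Cor.~5.9]{HHK2}. Write $[E]=[g]$ for such a patch $\cP'$.

A point $P\in\cP'\setminus\cP$ carries a single branch $\gp$. By Proposition~\ref{key}.(2) we may assume that $g_\gp$ is $R$-trivial, and then by Proposition~\ref{Rinv} that $g_\gp=1$. The remaining coordinates of $g$ define a class $[E']\in\Sha_\cP(F,G)$. For a component $U$ of $Y\setminus\cP$, the field $F_U$ is contained in $F_{U\setminus\cP'}$ and in $F_P$ for each $P\in U\cap\cP'$. So $g$ is also a patching datum for $E'$ with respect to $\cP'$, and $E\cong E'$.

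(2) Combine (1), \eqref{double} and Proposition~\ref{Rinv}.

(3) By Propositions~\ref{key}.(2) and \ref{Rinv}, at each $P\in\cP$ we can make $g_\gp$ equal to $1$ at one prescribed branch. Only the branches $\gp(P)$ at the nodes are left.
\end{proof}

\begin{corollary}
Let $\gX$ be adapted to $G$. If $G_{F_P}$ is retract rational for each node $P$ of $Y$, then $\Sha^{(1)}_\gX(F,G)=1$.
\end{corollary}

\begin{proof}
A retract rational group is $R$-trivial over every field extension. We apply Theorem~\ref{intro}.(1) and (3).
\end{proof}

\begin{remarks}\label{rem}
(a) Under the hypothesis of \cite[Thm.~4.4]{GP2}, a maximal torus of $G$ is split by a Galois extension of degree prime to $p$. So $G$ is tame.

(b) It is enough that $p$ is not a torsion prime of $G_{ad}$ and that $G$ becomes an inner form over a Galois extension of degree prime to $p$. Indeed, over the maximal tame extension of $F_v$ the group is then an inner form, and it is split by an extension of degree prime to $p$ \cite[Lemma~A.3]{GP2}. Such an extension is trivial.

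(c) There are tame groups of every type for every $p$. Examples are the groups with good reduction on some model, and the quasi-split groups whose splitting field is tame at all divisorial valuations.
\end{remarks}

\section{Finiteness}\label{sec_fin}

We return to the notation of \S\ref{sec_root}. Let $\gG$ be a root model of the $L$-group $G$. Put $H=\gG_\kappa^\mu$ and $J=\gG(\cO')^\mu\subseteq G(L)$. We first lift $R$-equivalence from $H$ to $G$. For related results in the case of good reduction, see \cite{Ko} and \cite[\S 8]{GS}.

\begin{lemma}\label{lift}
Assume that $\kappa$ is infinite. An element of $J$ whose reduction lies in $RH^0(\kappa)$ belongs to $RG(L)$.
\end{lemma}

\begin{proof}
Let $h$ be a path in $H^0$, defined on an open subset $U\subseteq\mathbb A^1_\kappa$ containing $0$ and $1$. We patch on $\PP^1_\cO$, with function field $F=L(u)$ and $\cP=\PP^1_\kappa\setminus U$. By Lemma~\ref{hensel}, $h$ lifts to
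$$
\tilde h\in\gG(\wR_U\otimes_\cO\cO')^\mu\subseteq G(\wR_U[1/\pi]).
$$
Its values $\tilde h(0),\tilde h(1)\in J$ lift $1$ and $h(1)$. By Theorem~\ref{congr}, it suffices to show that they are $R$-equivalent.

Theorem~\ref{local}.(2), applied to the pullback of $\gG$, shows that $G(F_P)$ is dense in $G(F_\gp)$ for each $P\in\cP$. We apply Lemma~\ref{open} with a map $\phi$ defined over $L$. It gives $z\in(\pi^m\wR_U)^r$ such that $\gamma=\phi(z)^{-1}\tilde h$ lies in $G(F_P)$ for all $P\in\cP$. Since $F$ is the inverse limit of the patching fields, $\gamma\in G(L(u))$.

For $m$ large we have $\phi(z)\in G(\wR_U[1/\pi])$. So $\gamma$ is defined at $u=0$ and $u=1$, and $\gamma(i)=\phi(z(i))^{-1}\tilde h(i)$ for $i=0,1$. The two values of $\gamma$ are $R$-equivalent, and the elements $\phi(z(i))$ are $R$-trivial.
\end{proof}

\begin{proposition}\label{finR}
If $H^0(\kappa)/R$ is finite, then $G(L)/R$ is finite.
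\end{proposition}

\begin{proof}
The image of $J$ in $G(L)/R$ is finite. For $\kappa$ infinite this follows from Lemma~\ref{lift}. For $\kappa$ finite it holds because $J$ is compact and $RG(L)$ is open, by Lemma~\ref{approx}.(1).

Lift a maximal split torus of $H^0$ to an invariant homomorphism $\rho:\GG_m^d\to\gG$. Let $g\in G(L)$. By Proposition~\ref{cartan}, $g=e\lambda(\varpi)$ with $e\in\gG(\cO')$ and $\lambda$ invariant. Maximal split tori of $H^0$ are conjugate under $H^0(\kappa)$. So by Lemma~\ref{hensel}, after conjugating $g$ by an element of $J$, we may assume that $\lambda=\rho\circ\alpha$ with $\alpha\in\mathbb Z^d$.

Let $g'=e'\lambda'(\varpi)$ be another element of this form, with $\alpha'=\alpha+n\beta$. Then
$$
g'\,\rho(\beta(\pi))^{-1}\,g^{-1}=e'e^{-1}\in G(L)\cap\gG(\cO')=J,
$$
and $\rho(\beta(\pi))\in RG(L)$. Hence $G(L)/R$ is covered by the $J$-conjugates of at most $n^d$ cosets of the image of $J$.
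\end{proof}

\begin{theorem}\label{finite}
Assume that $H(k')/R$ is finite for every reductive group $H$ over a finite extension $k'$ of $k$. If the reductive $F$-group $G$ has an adapted model, then $\Sha_{div}(F,G)$ is finite.
\end{theorem}

\begin{proof}
By Theorem~\ref{main} it is enough to show that $G(F_\gp)/R$ is finite, for $\gp=(x)$ a branch at a node $P$. Put $A=\wR_P$, and let $\gG$ be the equivariant $A'$-group of the proof of Proposition~\ref{key}. The first factor $\mu_n$ acts trivially on $A'/(x')=(A/x)[y']$. Its fixed scheme in $\gG_{A'/(x')}$ is smooth and affine, and the identity component $\mathfrak H$ is a reductive group scheme \cite[Prop.~3.1.3]{Co}. With the action of the second factor, $\mathfrak H$ is a root model of a group $H_1$ over $\kappa=\Frac(A/x)$.

The residue field of $A/x$ is finite over $k$, so Proposition~\ref{finR} shows that $H_1(\kappa)/R$ is finite. But $H_1$ is the group $H^0$ attached to the root model of $G_{F_\gp}$ defined by $\gG$. A second application of Proposition~\ref{finR} ends the proof.
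\end{proof}

The assumption on $k$ is clear for finite and for algebraically closed fields. It holds for $\ell$-adic fields and for number fields \cite{G1}. This proves Theorem~\ref{intro}.(4). The condition of Remark~\ref{rem}.(b) is stable under inner twisting, so we also obtain the following.

\begin{corollary}
Let $k$ be as in Theorem~\ref{finite} and let $G$ be as in Remark~\ref{rem}.(b). Then the map $H^1(F,G)\to\prod_vH^1(F_v,G)$, where $v$ runs over the divisorial valuations, has finite fibers. If $k$ is a number field, this applies to every reductive $F$-group.
\end{corollary}

\section{A case with wild ramification}

A model is \emph{strictly semistable} if it is Zariski locally \'etale over $\Spec B[x,y]/(xy-t)$.

\begin{theorem}\label{wild}
Let $G$ be any reductive $K$-group and let $\gX$ be strictly semistable. Then $\Sha_\gX(F,G)=\Sha_{div}(F,G)=\Sha^{(1)}_\gX(F,G)$.
\end{theorem}

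\begin{proof}
Let $[E]\in\Sha^{(1)}_\gX(F,G)$ and let $P$ be a closed point of $Y$. We must show that $E(F_P)\neq\emptyset$. Each height one prime of $\wR_P$ lies over a codimension one point of $\gX$, since it either contains $t$ or has a quotient which is finite over $B$. So $E$ is trivial over the completion of $F_P$ at each such prime.

Let $B'/B$ be the unramified extension whose residue field is the separable closure of $k$ in $k(P)$, and put $K'=\Frac B'$. Let $\gX'$ be the blow-up of $\PP^1_{B'}$ at a rational point of the closed fiber; it contains $\Spec B'[x,y]/(xy-t)$. An \'etale chart at $P$ gives a $B$-isomorphism between $\wR_P$ and the completed local ring of $\gX'$ at a closed point $Q$.

Since $E_{F_P}$ is trivial at the branches, we can patch it with trivial torsors on the rest of $\gX'$, as in \cite[Prop.~8.4]{HHK2}. We obtain a $G$-torsor $E'$ over $K'(x)$ which is isomorphic to $E$ over $F_P$. It is trivial over the completion at each closed point of $\PP^1_{K'}$: by the first paragraph if the point specializes to $Q$, and by construction otherwise.

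Hence $E'$ extends to a torsor over $\PP^1_{K'}$ which is trivial at a rational point. Such a torsor is generically trivial \cite[Cor.~3.10]{G2}. Thus $E'$ is trivial, and so is $E_{F_P}$.
\end{proof}

We do not know whether $\Sha_{patch}(F,G)=\Sha_{div}(F,G)$ for every wildly ramified reductive $F$-group, even when $G$ is a torus.

\end{document}
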